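# Open dynamical systems with algebraic loops: an exact extension of the wiring-diagram algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vagner, Spivak and Lerman proved that smooth open systems form an algebra over wiring diagrams, provided that outputs depend only on the state. D'Angelo and Libkind allowed outputs to depend instantaneously on inputs, provided that these dependencies form no cycle. We remove the acyclicity hypothesis.

We label each box by constraints on its input-to-output Jacobian: linear relations, gain bounds, signs or monotonicity. A wiring composes all smooth systems obeying these constraints if and only if one determinant does not vanish on the constraint set. Such wirings form an operad, and the systems form an algebra over it. The main step is a global inverse function theorem that needs no bound on the Jacobian or its inverse. It implies that a $C^1$ self-map of $\mathbb R^n$ is a diffeomorphism whenever the affine span of its Jacobians contains no singular matrix.

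## 1. Introduction

### 1.1 Previous results

The main theorem of Vagner, Spivak and Lerman [VSL] says that the systems
$$\dot s=f(s,u),\qquad y=h(s)$$
form a lax monoidal functor $\mathcal G:\mathbf W\to\mathbf{Set}$ on the category of wiring diagrams. Equivalently, they form an algebra over its operad. Linear systems form an analogous algebra $\mathcal L$. Wires may not split or pass straight through a diagram, and $h$ may not depend on $u$. More general interconnection maps and lenses are treated in [Le, My].

If $y=h(s,u)$, the system has *feedthrough*, and feedback produces an implicit equation called an *algebraic loop*. One can keep this equation as a constraint and work with behaviours, as in [SSV]. To obtain an ordinary differential equation again, one must solve it.

The strongest operadic result of this kind that I know is due to D'Angelo and Libkind [DL]. They label each box by a relation recording which outputs may depend on which inputs. They then construct an algebra over the wirings that create no cycle of dependencies.

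Some loops can be solved by classical methods.

* Hadamard's theorem [Ha] applies when the inverse Jacobian is bounded. This covers Jacobians in a compact convex set of invertible matrices, a case used in control theory [ZT]. See [FKP] for nonsmooth variants.
* Minty's theorem [Mi] and the Sandberg–Willson theorem [SW] treat monotone nonlinearities.
* For *polynomial* maps, invertibility of sums of Jacobians implies invertibility of the map [GBDS]. This includes Sun's theorem on maps $\mathrm{id}+H$ for which the Jacobians of $H$ span a space of nilpotent matrices.

Pointwise invertibility of the Jacobian does not suffice. It fails even for polynomial maps with constant Jacobian determinant, by Alpöge's counterexample to the Jacobian conjecture (see [Ga]).

### 1.2 Definitions

Vector spaces are real and finite-dimensional, with inner products where needed. A **cylinder** in $\operatorname{Hom}(U,Y)$ is a set $C+N$, where $C$ is nonempty, compact, convex and semialgebraic, and $N$ is a linear subspace.

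A **feedthrough type** is a product
$$K=K_1\times\dots\times K_q\subseteq\operatorname{Hom}(U,Y),\qquad Y=Y_1\oplus\dots\oplus Y_q,$$
in which each $K_i\subseteq\operatorname{Hom}(U,Y_i)$ is of one of three kinds.

* **(C)** A cylinder.
* **(S)** A set $C+\{\sum_l t_lB_l:t_l\ge0\}$, with $C$ as above and finitely many rank-one maps $B_l$.
* **(M)** The set of maps $B\Pi$, where $\Pi:U\to Y_i$ is a fixed linear surjection and $B\in\operatorname{End}(Y_i)$ satisfies $\langle Bx,x\rangle\ge0$ for all $x$.

Every feedthrough type is closed and convex. Kind (C) includes arbitrary linear relations among partial derivatives, together with gain bounds. Kind (S) lets each partial derivative be confined to any closed interval, bounded or not. Kind (M) expresses monotonicity. The dependency relations of [DL] are the coordinate subspaces, and [VSL] has $K=\{0\}$.

A **box** is a triple $(U,Y,K)$, where $K$ is a feedthrough type containing $0$. A **wiring** $\Phi$ from $(U,Y,K)$ to $(U',Y',K')$ consists of four linear maps $\alpha,\beta,\gamma,\delta$, read as the equations
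$$u=\alpha y+\beta u',\qquad y'=\gamma y+\delta u'. \tag{1}$$
Thus wires may split, merge, carry weights or pass through. The wiring is **admissible** if, for every $D\in K$,

* **(A1)** $\det(I-\alpha D)\ne0$;
* **(A2)** $\Phi*D:=\delta+\gamma D(I-\alpha D)^{-1}\beta$ belongs to $K'$.

To retain the manifold-valued ports of [VSL], we also use the usual monoidal category $\mathbf{Lens}$. Its objects are pairs of manifolds $(P,O)$. A morphism to $(P',O')$ is a pair of smooth maps, read as the equations
$$o'=\varphi(o),\qquad p=\varphi^\sharp(o,p'). \tag{2}$$
Lenses compose by substitution.

A **system** on $((P,O),(U,Y,K))$ consists of a state manifold $M$ and smooth maps
$$\dot s=f(s,p,u)\in T_sM,\qquad o=r(s)\in O,\qquad y=h(s,p,u)\in Y,$$
with $D_uh\in K$ everywhere. As in [VSL], manifolds are taken from a small category, and $M$ is the product of a finite family of state variables. We identify systems that differ only by a relabelling of these variables. Write $\mathcal H((P,O),(U,Y,K))$ for the set of systems.

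### 1.3 New results

**Theorem A (main theorem).**

1. Boxes and admissible wirings form a symmetric monoidal category $\mathbf F$. For an admissible wiring, equations (1) and (2) turn every system into a unique system on the outer interface, with the same state manifold. This makes
$$\mathcal H:\mathbf{Lens}\times\mathbf F\to\mathbf{Set}$$
a lax symmetric monoidal functor, hence an algebra over the underlying operad.
2. No further wiring between these boxes can be allowed. If $\Phi$ is not admissible, there is a stateless linear system of type $K$ for which either the loop is not uniquely solvable or the result is not of type $K'$.
3. The algebra $\mathcal G$ is a restriction of $\mathcal H$, and $\mathcal L$ is a restriction of its linear subalgebra. For the boxes and wirings of [DL], condition (A1) is equivalent to acyclicity, and $\mathcal H$ gives their composition on smooth systems.

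The theorem rests on the following exact criterion.

**Theorem B.** Let $K\subseteq\operatorname{Hom}(U,Y)$ be a feedthrough type and let $\alpha:Y\to U$ be linear. The following are equivalent.

* (a) $I-\alpha D$ is invertible for every $D\in K$.
* (b) For every $C^1$ map $h:U\to Y$ with $Dh\in K$ everywhere, $\mathrm{id}-\alpha h$ is a $C^1$ diffeomorphism of $U$ onto itself.

Its main case is a global inverse function theorem.

**Theorem C.** Let $K\subseteq\operatorname{Hom}(V,W)$ be a cylinder consisting of invertible maps. Every $C^1$ map $F:V\to W$ with $DF\in K$ everywhere is a diffeomorphism onto $W$.

Injectivity in Theorem C is elementary, and the content is surjectivity. To my knowledge this is new even when $K$ is an affine subspace. The map need not be polynomial, $K$ need not be triangular in any bases, and no growth condition is imposed. Section 6 shows that all three theorems fail if arbitrary closed convex semialgebraic sets $K$ are allowed.

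## 2. Preliminaries

We use two elementary facts.

**Secants.** If $g$ is $C^1$ and $Dg$ takes values in a closed convex set $K$, then
$$g(x)-g(x')=A(x-x'),\qquad A=\int_0^1Dg(x'+t(x-x'))\,dt\in K. \tag{3}$$
If $K$ consists of invertible maps, $g$ is therefore an injective local diffeomorphism.

**Parameters.** Let $F_a(x)$ be jointly $C^1$ in $(a,x)$. On any set of parameters $a$ for which $F_a$ is a diffeomorphism onto the target, $F_a^{-1}(v)$ is continuous in $(a,v)$. It is smooth if the family is smooth and the parameters range over a manifold. Both statements follow from the implicit function theorem and uniqueness of the solution.

We also use Brouwer's fixed point theorem, the Tarski–Seidenberg theorem, and the following published results.

* **(F1)** An injective polynomial map $\mathbb R^n\to\mathbb R^n$ is surjective [BR].
* **(F2)** A continuous semialgebraic function on a closed semialgebraic subset of $\mathbb R^m$ is bounded in absolute value by $c(1+|x|)^k$, for some $c$ and $k$ [BCR, Proposition 2.6.2].
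* **(F3)** A finitely generated module over a commutative Noetherian ring has finitely many associated primes. Their union is the set of zero divisors on the module [Ei, Theorem 3.1].

The letter $c$ denotes a constant that may change from line to line.

## 3. Proof of Theorem C

Write $K=C+N$ and $n=\dim V=\dim W\ge1$. We first construct flags $(E_j)$ in $V$ and $(W_j)$ in $W$. We then show that on $E_j$, modulo $W_j$, the map $F$ is a polynomial plus a term of almost linear growth. Finally, (F1) and a fixed point argument solve $F(x)=v$ modulo successively smaller $W_j$.

### 3.1 The flags

Let $E\neq0$ and let $L\subseteq\operatorname{Hom}(E,W)$ be a subspace. For $m\ge1$, let $L^{[m]}$ be the space of symmetric $m$-linear maps $T:E^m\to W$ such that $T(e_1,\dots,e_{m-1},\cdot)\in L$ for all $e_1,\dots,e_{m-1}$. These are the classical prolongations of $L$; see [BCGGG] for them and for the module used below.

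Fixing one argument maps $L^{[m+1]}$ into $L^{[m]}$. So the span of all values of all elements of $L^{[m]}$ decreases with $m$. Denote its eventual value by $W(L)\subseteq W$.

**Lemma 1.** There are finitely many proper subspaces $Z_i\subsetneq E$ such that $W(L)\subseteq Le$ for every $e\in E\setminus\bigcup_iZ_i$.

*Proof.* Let $\mathcal R=\operatorname{Sym}(E)$, and let $\mathfrak m$ be the maximal ideal generated by $E$. Let $L^\perp\subseteq E\otimes W^*$ be the annihilator of $L$. Consider the graded module
$$\mathcal M=(\mathcal R\otimes W^*)/\mathcal R L^\perp .$$
Its degree-zero part is $W^*$. For $m\geq1$, its degree-$m$ part is dual to $L^{[m]}$ under the pairing
$$\langle e_1\cdots e_m\otimes\lambda,T\rangle=\lambda T(e_1,\dots,e_m).$$
Let $\mathcal T$ be the submodule of elements killed by a power of $\mathfrak m$. By this duality, $\lambda\in W^*$ belongs to $\mathcal T$ exactly when it annihilates $W(L)$.

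Since $\mathfrak m$ is finitely generated, it kills no nonzero element of $\mathcal M/\mathcal T$. Hence none of the finitely many associated primes $\mathfrak p_i$ of $\mathcal M/\mathcal T$ equals $\mathfrak m$. Each $Z_i=\mathfrak p_i\cap E$ is therefore a proper subspace.

Let $e\notin\bigcup_i Z_i$, and suppose that $\lambda$ annihilates $Le$. Then $e\otimes\lambda\in L^\perp$, so $e\lambda=0$ in $\mathcal M$. By (F3), $e$ is not a zero divisor on $\mathcal M/\mathcal T$, so $\lambda\in\mathcal T$. Thus $(Le)^\perp\subseteq W(L)^\perp$. ∎

**Lemma 2.** There are subspaces
$$V=E_0\supset E_1\supset\dots\supset E_n=0,\qquad W=W_{-1}\supseteq W_0\supseteq\dots\supseteq W_{n-1}=0,$$
with $\dim E_j=n-j$, such that
$$A^{-1}W_j\subseteq E_{j+1}\qquad(A\in K,\ -1\le j<n), \tag{4}$$
and, for $0\le j<n$,
$$W_j=W(L_j),\qquad\text{where } L_j=N|_{E_j}\cap\operatorname{Hom}(E_j,W_{j-1}).$$

*Proof.* Suppose that $E_j\ne0$ and $W_{j-1}$ have been constructed, with $A^{-1}W_{j-1}\subseteq E_j$ for all $A\in K$. Define $L_j$ and $W_j$ as stated. Then $W_j\subseteq W_{j-1}$. Take the subspaces $Z_i\subsetneq E_j$ of Lemma 1, and include $0$ among them.

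Let $A\in K$ and $w\in W_j$, and put $e=A^{-1}w\in E_j$. If $e\notin\bigcup_i Z_i$, then $w=Be$ for some $B\in N$. This gives $(A-B)e=0$ with $e\ne0$, which is impossible because $A-B\in K$. So $A^{-1}w\in\bigcup_i Z_i$.

Choose $\xi_i\in V^*$ vanishing on $Z_i$ but not on all of $E_j$. After a choice of bases, the polynomial
$$\prod_i\xi_i(\operatorname{adj}(A)\,w)$$
vanishes on the convex set $K\times W_j$, and hence on its affine hull. The polynomial ring of an affine space is a domain, so one factor vanishes identically there. For that $i$, put $E_{j+1}=E_j\cap\ker\xi_i$. This gives (4).

At the last step $E_n=0$, so (4) forces $W_{n-1}=0$. ∎

Fix these flags, which do not depend on $F$. Let $\pi_j:W\to W/W_j$ be the quotient map.

### 3.2 Polynomial parts

Call a continuous map $g$ between Euclidean spaces **Zygmund** if there is a constant $c$ such that, on every ball of every radius $R>0$, the map $g$ is within $cR$ of some affine map. This property passes to restrictions to subspaces.

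On each Euclidean space $E$, fix an even smooth function $\rho\ge0$ of integral one, supported in the unit ball. Put $\rho_R(x)=R^{-\dim E}\rho(x/R)$ and $S_Rg=g*\rho_R$. Write $\|\cdot\|$ for the supremum norm over $E$. Taylor's formula and the evenness of $\rho$ give
$$\|g-S_Rg\|\le R\|Dg\|,\qquad \|g-S_Rg\|\le R^2\|D^2g\|. \tag{5}$$
Since the smoothing operators commute,
$$S_Rg-S_{R'}g=(1-S_{R'})S_Rg-(1-S_R)S_{R'}g. \tag{6}$$

The next lemma is standard. We include the proof because we need it without any assumption of boundedness.

**Lemma 3.** If $g$ is Zygmund, then for all $R>0$ and $m\geq2$,
$$\|g-S_Rg\|\le cR,\qquad \|D^mS_Rg\|\le c_mR^{1-m},\qquad |DS_1g(x)|\le c\log(2+|x|).$$
Conversely, a continuous map $g$ with $\|D^2S_Rg\|\le c/R$ for all $R>0$ is Zygmund.

*Proof.* For the first two estimates at a point $x$, subtract an affine approximation on the ball of radius $R$ about $x$. Affine maps are fixed by $S_R$ and killed by $D^m$, and $D^m\rho_R$ has $L^1$ norm $O(R^{-m})$.

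Now (5) and (6) give $\|DS_Rg-DS_{2R}g\|\le c$. Choose the least $k\ge0$ with $2^k\ge|x|$. The estimate for $m=2$ gives $|DS_{2^k}g(x)-DS_{2^k}g(0)|\le c$. Telescoping at $x$ and at $0$ yields
$$|DS_1g(x)|\le|DS_1g(0)|+c(2k+1).$$

For the converse, (5) and (6) give $\|S_Rg-S_{R/2}g\|\le cR$. Summing over the scales $R/2^k$ gives $\|g-S_Rg\|\le cR$. On a ball of radius $R$, the map $S_Rg$ is within $cR$ of its first-order Taylor polynomial at the centre. ∎

**Lemma 4.** Let $F$ be $C^1$ with $DF\in K$. For $0\le j<n$ there are polynomial maps $p_j:E_j\to W_{j-1}$, with $Dp_j\in L_j$ everywhere, such that $\pi_jH_j$ is Zygmund, where
$$H_j=(F-p_0-\dots-p_j)|_{E_j}.$$
Moreover, $DH_j\in K|_{E_j}$.

*Proof.* We use induction on $j$, starting from $H_{-1}=F$ and $\pi_{-1}=0$. Write $E=E_j$ and $L=L_j$.

Call a $C^1$ map $G:E\to W$ *good* if $DG\in K|_E$ and $\pi_{j-1}G$ is Zygmund. By induction, $H_{j-1}|_E$ is good. Subtracting a polynomial $p:E\to W_{j-1}$ with $Dp\in L$ preserves goodness.

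For good $G$ and $m\ge2$, we claim that
$$\operatorname{dist}\big(D^mS_RG(x),L^{[m]}\big)\le cR^{1-m}\qquad(x\in E,\ R>0). \tag{7}$$
Let $q$ be the quotient map of $\operatorname{Hom}(E,W)$ by $N|_E$. Among symmetric $m$-linear maps, $L^{[m]}$ is the kernel of $T\mapsto(qT,\pi_{j-1}T)$, where $q$ acts in the last argument. The map $qDG$ is bounded because $C$ is compact. Hence
$$qD^mS_RG=(qDG)*D^{m-1}\rho_R=O(R^{1-m}).$$
Also $\pi_{j-1}D^mS_RG=O(R^{1-m})$ by Lemma 3. In finite dimensions, the distance to the kernel of a linear map is at most a constant times the norm of the image. This proves (7).

Consider the property
$$\|\pi_jD^mS_RG\|\le cR^{1-m}\quad\text{for all }R>0. \tag{$*_m$}$$
For large $m$ we have $\pi_jL^{[m]}=0$, so $(*_m)$ follows from (7).

Suppose that a good map $G$ satisfies $(*_{m+1})$, where $m\ge2$. Put $w_R=\pi_jD^mS_RG$, so that $\|Dw_R\|\le cR^{-m}$. By (5) and (6),
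$$\|w_R-w_{R'}\|\le R'\|Dw_R\|+R\|Dw_{R'}\|\le cR^{1-m}\qquad(R\le R'\le2R).$$
Since $m\ge2$, these bounds are summable over the scales $2^kR$. So $w_R$ converges as $R\to\infty$ to a map $w$ with $\|w_R-w\|\le cR^{1-m}$. The limit is constant because $\|Dw_R\|\to0$. By (7) it lies in the subspace $\pi_jL^{[m]}$, say $w=\pi_jT$ with $T\in L^{[m]}$.

The polynomial $p(x)=T(x,\dots,x)/m!$ has values in $W_{j-1}$, and it satisfies $Dp\in L$ and $D^mS_Rp=T$. Therefore $G-p$ is good and satisfies $(*_m)$.

Start from $H_{j-1}|_E$ and descend to $m=2$. Let $p_j$ be the sum of the polynomials subtracted. The converse in Lemma 3 completes the proof. ∎

### 3.3 Polynomial comparison maps

Let $\operatorname{pr}_j:V\to E_j$ be the orthogonal projection, and define the cylinder
$$\widehat K=K+\sum_{j=0}^{n-1}L_j\operatorname{pr}_j .$$

**Lemma 5.** Every element of $\widehat K$ is invertible.

*Proof.* Suppose that $(A+\sum_jB_j\operatorname{pr}_j)e=0$, with $A\in K$ and $B_j\in L_j$. Extend each $B_j$ to an element $\widetilde B_j\in N$.

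Assume that $e\in E_i$ with $i<n$. For $j\le i$ we have $B_j\operatorname{pr}_je=\widetilde B_je$. For $j>i$ we have $B_j\operatorname{pr}_je\in W_{j-1}\subseteq W_i$. Thus
$$\Big(A+\sum_{j\le i}\widetilde B_j\Big)e\in W_i.$$
The map in parentheses belongs to $K$, so $e\in E_{i+1}$ by (4). By induction, $e\in E_n=0$. ∎

For $x\in V$, let $j(x)$ be the largest $j\in\{0,\dots,n-1\}$ with $x\in E_j$.

**Lemma 6.** Let $F$ be $C^1$ with $DF\in K$, and let $v\in W$. There is $x\in V$ with $F(x)-v\in W_{j(x)}$.

*Proof.* Take the polynomials $p_j$ of Lemma 4, and let $d\ge1$ bound their degrees. Let $\mathcal P$ be the set of polynomial maps $Q:V\to W$ of degree at most $d$ with $DQ\in\widehat K$ everywhere. It is a closed convex subset of the coefficient space, and it is invariant under adding constants. It is semialgebraic by Tarski–Seidenberg. Write $|Q|$ for a norm on the coefficients.

By Lemma 5, (3) and (F1), every $Q\in\mathcal P$ is a diffeomorphism onto $W$. The map $Q\mapsto Q^{-1}(v)$ is continuous and semialgebraic on $\mathcal P$. By (F2), there are $c$ and $k$ with
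$$|Q^{-1}(v)|\le c(1+|Q|)^k\qquad(Q\in\mathcal P). \tag{8}$$

*Step 1. For each $a\in V$ there is $Q^a\in\mathcal P$ with*
$$Q^a(a)-F(a)\in W_{j(a)},\qquad |Q^a|\le c\log(2+|a|), \tag{9}$$
*where $c$ is independent of $a$.*

Put $j=j(a)$ and $g=S_1H_j$, with the smoothing performed on $E_j$. The set $K|_{E_j}$ is a cylinder, hence closed and convex. It therefore contains all values of $Dg$, and there is $A_0\in K$ with
$$A_0|_{E_j}=\int_0^1Dg(ta)\,dt.$$
Then $g(a)=g(0)+A_0a$. By Lemma 3, $\pi_jA_0|_{E_j}$ has norm at most $c\log(2+|a|)$.

Write $A_0$ as an element of $C$ plus an element of $N$. Replace the second summand using a fixed linear right inverse of the surjection $N\to\pi_jN|_{E_j}$. This gives $A\in K$ with
$$\pi_jA|_{E_j}=\pi_jA_0|_{E_j},\qquad |A|\le c\log(2+|a|).$$
Lemma 3 also shows that $\pi_j(H_j(a)-g(a)+g(0))$ is bounded independently of $a$. Let $b\in W$ be its lift of least norm. Then
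$$Q^a(x)=b+Ax+\sum_{i\le j}p_i(\operatorname{pr}_ix)$$
belongs to $\mathcal P$ and satisfies (9).

*Step 2. There is a continuous map $x\mapsto Q_x\in\mathcal P$ with*
$$Q_x(x)-F(x)\in W_{j(x)},\qquad |Q_x|\le c\log(2+|x|). \tag{10}$$

Put $\varepsilon_a(x)=(F-Q^a)(x)-(F-Q^a)(a)$. Each $a$ has an open neighbourhood on which
$$|x-a|<1,\qquad|\varepsilon_a(x)|<1,\qquad j(x)\le j(a).$$
The last condition can be met because the $E_i$ are closed. Take a locally finite partition of unity $(\chi_a)$ subordinate to these neighbourhoods, and set
$$Q_x=\sum_a\chi_a(x)\big(Q^a+\varepsilon_a(x)\big),$$
where $\varepsilon_a(x)$ is regarded as a constant polynomial. Then $Q_x\in\mathcal P$, and the bound in (10) follows from (9). Moreover,
$$Q_x(x)-F(x)=\sum_a\chi_a(x)\big(Q^a(a)-F(a)\big).$$
Each nonzero term lies in $W_{j(a)}\subseteq W_{j(x)}$. This proves (10).

*Step 3.* The map $x\mapsto Q_x^{-1}(v)$ is continuous. By (8) and (10), its norm is $O(\log^k(2+|x|))$. It therefore maps a sufficiently large closed ball into itself. By Brouwer's theorem it has a fixed point $x$. Then $Q_x(x)=v$, and (10) gives the result. ∎

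### 3.4 Conclusion of the proof

By (3), it remains to prove that $F$ is surjective. Fix $v\in W$. Let $m\in\{0,\dots,n\}$ be maximal such that $F(z)-v\in W_{m-1}$ for some $z$. Replacing $F$ by $F(z+\cdot)$, we may assume that $z=0$.

Suppose that $m<n$. Take $x$ from Lemma 6 and put $j=j(x)$. Maximality gives $j+1\le m\le n-1$. In particular $W_{m-1}\subseteq W_j$, so $F(x)-F(0)\in W_j$. By (3) and (4), $x\in E_{j+1}$. This contradicts the definition of $j(x)$.

Hence $m=n$. Since $W_{n-1}=0$, the point $v$ lies in the image of $F$. ∎

## 4. Proof of Theorem B

We reduce to Theorem C by comparing the factors of kinds (S) and (M) with affine maps. Separating bounded from unbounded coordinates, as we do for (S), is a familiar device in the theory of $P_0$-functions; compare [FK].

**Lemma 7.** Let $K$ be a product of factors of kinds (S) and (M). Let $g$ be $C^1$ with $Dg\in K$, and let $(z_k)$ be any sequence in $U$. After passing to a subsequence, there are affine maps $\ell_k$, with bounded coefficients and linear parts in $K$, such that for every bounded sequence $(z_k')$,
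$$g(z_k)-\ell_k(z_k')\in K(z_k-z_k')\quad\text{for all large }k. \tag{11}$$

*Proof.* By taking successive subsequences, it suffices to treat one factor.

*Kind (S).* Write $B_lz=\xi_l(z)v_l$, with $\xi_l\in U^*$. Pass to a subsequence on which each $\xi_l(z_k)$ either is bounded or tends to infinity in absolute value. Let $J$ be the set of indices of the first sort, and put $Z=\bigcap_{l\in J}\ker\xi_l$.

Write $z_k=b_k+t_k$, with $b_k\perp Z$ and $t_k\in Z$. The sequence $(b_k)$ is bounded, because $(\xi_l)_{l\in J}$ is injective on $Z^\perp$. By (3),
$$g(z_k)-g(b_k)=C_kt_k+\sum_{l\notin J}\tau_{kl}\,\xi_l(t_k)v_l,\qquad C_k\in C,\quad \tau_{kl}\ge0.$$
Put $\ell_k(z)=g(b_k)+C_k(z-b_k)$. These maps have bounded coefficients, and
$$g(z_k)-\ell_k(z_k')=C_k(z_k-z_k')+\sum_{l\notin J}\tau_{kl}\,\xi_l(t_k)v_l.$$
For $l\notin J$, the ratio $\xi_l(t_k)/\xi_l(z_k-z_k')$ tends to $1$, so it is eventually positive. This gives (11).

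*Kind (M).* We have $g=\bar g\circ\Pi$, where $\bar g$ is continuous and $\langle\bar g(x)-\bar g(x'),x-x'\rangle\ge0$. If $e\ne0$ and $\langle w,e\rangle\ge0$, the matrix
$$B=\frac{we^{T}-ew^{T}+\langle w,e\rangle I}{|e|^2} \tag{12}$$
satisfies $Be=w$, $|B|\le3|w|/|e|$, and $\langle Bx,x\rangle\ge0$ for all $x$.

Put $x_k=\Pi z_k$ and $w_k=g(z_k)$. After passing to a subsequence, one of three cases holds.

* The sequence $(x_k)$ is bounded. Take for $\ell_k$ the constant map $w_k$. Then the left side of (11) is zero, and $0\in K$.
* We have $|x_k|\to\infty$, and $|w_k|/|x_k|$ is bounded. By (12), there is a bounded sequence $D_k\in K$ with $D_kz_k=w_k-g(0)$. Take $\ell_k(z)=g(0)+D_kz$.
* We have $|x_k|\to\infty$ and $|w_k|/|x_k|\to\infty$. Take $\ell_k=0$. Put $x_k'=\Pi z_k'$ and $x_k''=x_k'+w_k/|w_k|$; both sequences are bounded. By monotonicity,
$$\langle w_k,x_k-x_k'\rangle\ge|w_k|+\langle\bar g(x_k''),x_k-x_k''\rangle\ge|w_k|-c(1+|x_k|).$$
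This is positive for large $k$, so (12) gives (11). ∎

*Proof of Theorem B.* Applying (b) to the linear maps $h=D$ gives (a).

Assume (a). Collect the factors as $K=K^0\times K^1$, where $K^0$ is the product of the cylinders and $K^1$ is the product of the remaining factors. Then $K^0$ is a cylinder. Write $h=(h_0,g)$ accordingly, and put
$$F=\mathrm{id}-\alpha h=\mathrm{id}-\alpha_0h_0-\alpha_1g.$$
By (3), $F$ is an injective local diffeomorphism. Its image is open, so it suffices to show that the image is closed.

Suppose that $F(z_k)\to v$. Take $\ell_k$ from Lemma 7. Passing to a further subsequence, we may assume that $\ell_k$ converges. The linear part of the limit lies in $K^1$.

For any affine map $\ell$ with linear part in $K^1$, put
$$F_\ell=\mathrm{id}-\alpha_0h_0-\alpha_1\ell.$$
Its Jacobians lie in the cylinder $I-\alpha_0K^0-\alpha_1D\ell$, which consists of invertible maps by (a). By Theorem C, $F_\ell$ is a diffeomorphism of $U$. By continuity in parameters, the sequence
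$$z_k'=F_{\ell_k}^{-1}(F(z_k))$$
converges.

Apply (3) to $h_0$ and (11) to $g$. For large $k$ there is $D_k\in K$ with
$$0=F(z_k)-F_{\ell_k}(z_k')=(I-\alpha D_k)(z_k-z_k').$$
Hence $z_k=z_k'$ for large $k$. So $(z_k)$ converges, and $v$ lies in the image of $F$. ∎

## 5. Proof of Theorem A

### The category

Identify a wiring with the linear relation (1) between $U\oplus Y$ and $U'\oplus Y'$. We compose wirings as relations. This is the operation known in network theory as Redheffer's star product.

Let $\Phi$ and $\Psi$ be composable admissible wirings, with $\Psi$ given by
$$u'=\alpha'y'+\beta'u'',\qquad y''=\gamma'y'+\delta'u''.$$
Since $0\in K$, condition (A2) gives $\delta=\Phi*0\in K'$. So $I-\alpha'\delta$ is invertible, by (A1) for $\Psi$. The equation
$$(I-\alpha'\delta)u'=\alpha'\gamma y+\beta'u''$$
therefore determines $u'$, and then $u$, $y'$ and $y''$, as linear functions of $(y,u'')$. Thus the composite relation is a wiring.

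Now impose $y=Du$, with $D\in K$. The equations of $\Phi$ determine $u$ from $u'$ and give $y'=(\Phi*D)u'$. Since $\Phi*D\in K'$, the equations of $\Psi$ determine $u'$ from $u''$. So the composite loop has exactly one solution for each $u''$, which is (A1). Furthermore,
$$(\Psi\circ\Phi)*D=\Psi*(\Phi*D)\in K'',$$
which is (A2).

Relational composition is associative, and the identity relation is an admissible wiring. Hence $\mathbf F$ is a category.

The tensor product of boxes is the direct sum, with block-diagonal type $K\oplus\widetilde K$. This is a feedthrough type, because each of the kinds (C), (S) and (M) is preserved by precomposition with a linear surjection. Direct sums of admissible wirings are admissible, as are the associativity, unit and symmetry isomorphisms. So $\mathbf F$ inherits a symmetric monoidal structure from linear relations.

### The algebra

Take a system $\Sigma=(M,f,r,h)$, a lens $(\varphi,\varphi^\sharp)$ and an admissible wiring $\Phi$. Put $p=\varphi^\sharp(r(s),p')$. By Theorem B, the equation
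$$u=\alpha h(s,p,u)+\beta u' \tag{13}$$
has exactly one solution $u=u(s,p',u')$. It is smooth by the implicit function theorem. Define
$$f'=f(s,p,u),\qquad r'=\varphi(r(s)),\qquad h'=\gamma h(s,p,u)+\delta u'. \tag{14}$$
Differentiating (13) gives $D_{u'}u=(I-\alpha D_uh)^{-1}\beta$. Hence $D_{u'}h'=\Phi*D_uh\in K'$. So $\Sigma'=(M,f',r',h')$ is a system on the outer interface.

To prove functoriality, associate to $\Sigma$ the relation from $TM$ to $P\times O\times U\times Y$ given by
$$\Gamma(\Sigma)=\big\{\big(f(s,p,u);\ p,\ r(s),\ u,\ h(s,p,u)\big):s\in M,\ p\in P,\ u\in U\big\}.$$
It determines $\Sigma$, because a tangent vector determines its base point. By (13) and (14), $\Gamma(\Sigma')$ is exactly the composite of $\Gamma(\Sigma)$ with the relation defined by (1) and (2). Both lenses and wirings compose as relations. So $\mathcal H$ preserves identities and composites.

The lax structure places two systems side by side on the product of their state manifolds. Its unit is the system with no state variables. It is natural because, for a direct sum of wirings, (13) splits into two independent equations. The coherence axioms are those of cartesian products. This proves part 1.

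### Optimality

If (A1) fails at $D\in K$, take the stateless system $y=Du$. For $u'=0$, equation (13) has infinitely many solutions.

If (A1) holds but (A2) fails at $D$, the same system gives $y'=(\Phi*D)u'$, which is not of type $K'$. This proves part 2.

### The earlier algebras

Taking products of port manifolds gives a strong monoidal functor $\mathbf W\to\mathbf{Lens}$. Pair it with the zero box of $\mathbf F$. A system is then a pair $(f(s,p),r(s))$, and (14) is the defining formula of $\mathcal G$ in [VSL].

Next take $P$ and $O$ to be points. Systems with Euclidean state variables and linear $f,h$ form a subalgebra over $\mathbf F$, because the solution of (13) is then linear. Restricting to $K=\{0\}$ and to the wirings of [VSL] gives $\mathcal L$.

In [DL], $K$ is the space of matrices supported on a dependency relation. The matrices $\alpha,\beta,\gamma$ count wires, so they have nonnegative entries, and $\delta=0$.

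If the graph of wires and dependencies is acyclic, every $\alpha D$ is nilpotent, so (A1) holds. Suppose instead that the graph has a cycle, and let $D$ be the indicator matrix of the relation. Then $\alpha D$ is nonnegative and not nilpotent. By the Perron–Frobenius theorem it has an eigenvalue $\lambda>0$, and (A1) fails at $D/\lambda$.

In the acyclic case,
$$\Phi*D=\sum_{k\ge0}\gamma D(\alpha D)^k\beta.$$
Each entry is a polynomial in $D$ with nonnegative coefficients. It is nonzero exactly when a path joins the corresponding outer ports. So (A2) says that the outer dependency relation contains all such pairs of ports.

Finally, (13) is the fixed point equation by which the systems of [DL] are composed, with their update map read as a vector field. This proves part 3. ∎

## 6. An example and two complements

### A cyclic example with unbounded gains

Take $U=\mathbb R^6$, $Y=\mathbb R^5$ and $\alpha y=(y_1-y_5,y_2,y_3,y_4,0,0)$. Let $K$ consist of the matrices
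$$D=\begin{pmatrix}0&0&b&-a&*&*\\ c&0&0&0&*&*\\ 0&a&0&0&*&*\\ 0&b&0&0&*&*\\ d&0&0&0&0&0\end{pmatrix},\qquad a,b,c\in\mathbb R,\quad d\ge0,$$
with arbitrary starred entries. The first four rows form a factor of kind (C), and the last row is a factor of kind (S). One map of this type is
$$h(u)=(u_6u_3-u_5u_4,\ e^{u_1},\ u_5u_2,\ u_6u_2,\ u_1^3).$$
Since
$$\det(I-\alpha D)=1+d-abc+abc=1+d,$$
every system of type $K$ can be closed through $\alpha$.

The dependency graph has cycles, and the matrices $(I-\alpha D)^{-1}$ are unbounded. Even on the subspace $d=0$, no linear change of coordinates makes the type acyclic. Indeed, the coefficients of $a,b,c$ in $\alpha D$ are, in matrix units,
$$e_{32}-e_{14},\qquad e_{42}+e_{13},\qquad e_{21},$$
and $(e_{42}+e_{13})(e_{32}-e_{14})e_{21}=e_{11}$ is not nilpotent.

### A finite procedure for affine constraints

Acyclic diagrams are evaluated by finitely many substitutions. For affine constraints there is a counterpart: a higher-order Newton method terminates exactly.

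**Proposition 8.** Let $K$ be an affine space of invertible $n\times n$ matrices. There is $k\ge2$, depending only on $K$, with the following property. Let $F$ be $C^k$ with $DF\in K$, and let $T_z$ be its Taylor polynomial of degree $k-1$ at $z$. Then every $T_z$ is bijective. For any $v$ and $z_0$, the iteration $z_{j+1}=T_{z_j}^{-1}(v)$ satisfies $F(z_n)=v$.

*Proof.* Write $K=A+N$ and use the flags of Lemma 2. Choose $k\geq 2$ so that the elements of $L_j^{[k]}$ have values in $W_j$ for every $j$.

The derivatives of $DF$ take values in $N$. Hence $DT_z\in K$, and $T_z$ is bijective by (3) and (F1). By induction on $j$, the restriction of $D^kF(x)$ to $E_j$ belongs to $L_j^{[k]}$, and so has values in $W_j$.

Suppose that $F(z_j)-v\in W_{j-1}$, which holds for $j=0$. Applying (3) and (4) to $T_{z_j}$ gives $z_{j+1}-z_j\in E_j$. The integral form of Taylor's remainder then gives $F(z_{j+1})-v\in W_j$. The result follows because $W_{n-1}=0$. ∎

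### Convexity alone is not enough

The Jacobians of
$$F(x_1,x_2)=\big(\arctan x_1,\ (1+x_1^2)x_2\big)$$
lie in
$$\Omega=\left\{\begin{pmatrix}a&0\\c&d\end{pmatrix}:a>0,\ ad\ge1\right\}.$$
This set is closed, convex and semialgebraic, and it consists of invertible matrices. Yet $F$ is not surjective.

Take $K=I-\Omega$, which contains $0$, together with $h=\mathrm{id}-F$, $\alpha=\beta=I$ and $\gamma=\delta=0$. Conditions (A1) and (A2) hold, but (13) has no solution when $u_1'\ge\pi/2$. So Theorems A, B and C do not extend to all closed convex semialgebraic sets. I do not know whether they extend to all polyhedra.
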